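\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\epsilon{\varepsilon}
\def\iso{\cong}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\StA{\mathcal{A}}
\def\Joker{\mathrm{Joker}}
\DeclareMathOperator{\Sq}{Sq}

\title{Iterated doubles of the Joker and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker proved that the iterated double $\mathrm{Joker}(n)$ of the
Joker, a module over the subalgebra $\mathcal{A}(n)$ of the mod~$2$
Steenrod algebra, is the cohomology of a finite spectrum exactly when
$n\leq3$. We give a short proof. For $n=1,2,3$ a realisation is an
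explicit quotient of the tautological disc bundle over the
Grassmannian of $2$-planes in $\mathbb{R}^4$, $\mathbb{C}^4$ or
$\mathbb{H}^4$. Its bottom cell has the least possible dimension, so
we also recover all the unstable realisability results of Baker and
of Baker \& Bauer. For $n\geq4$ non-realisability comes from one
coefficient of the Adams operations.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Joker} is the $5$-dimensional module
$\StA(1)/\StA(1)\{\Sq^3\}$, familiar from the work of Adams \&
Priddy~\cite{AP}. Multiplying its degrees by $d=2^{n-1}$ produces the
following $\StA(n)$-module $\Joker(n)$, in which $x_i$ has
degree~$id$.
\[
\xymatrix@C=1.4cm{
x_0\ar[r]_{\Sq^d}\ar@/^22pt/[rr]^{\Sq^{2d}}
& x_1\ar@/_22pt/[rr]_{\Sq^{2d}}
& x_2\ar@/^22pt/[rr]^{\Sq^{2d}}
& x_3\ar[r]_{\Sq^d}
& x_4
}
\]
It underlies two modules $\Joker(n)_0$ and $\Joker(n)_1$ over the whole
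Steenrod algebra.

The main result of Baker~\cite{Ba} is that for $n\leq3$ these two
modules are realised by a Spanier-Whitehead dual pair of finite
$2$-local spectra, while for $n\geq4$ no finite $2$-local spectrum
realises even the $\StA(n)$-module. His construction, which he
attributes to Eccles and to Hopkins' thesis, rests on the values of the
Toda brackets $\langle2,\eta,2\rangle$, $\langle\eta,\nu,\eta\rangle$
and $\langle\nu,\sigma,\nu\rangle$. His obstruction is Adams'
factorisation of $\Sq^{2^n}$ through secondary
operations~\cite{Ad:Hopf}. By separate arguments, involving
$B\mathrm{SO}(3)$, $B\mathrm{SU}(3)$ and Adams spectral sequences for
$k\mathrm{O}$ and $\mathrm{tmf}$, he also realised the modules with
$n=1,2$ by spaces whose bottom cells lie in dimensions $2^n$
and~$2^{n+1}$, the lowest allowed by instability. The corresponding
result for $n=3$ is the main theorem of Baker \& Bauer~\cite{BB}, whose
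treatment of $\Joker(3)_0$ uses the exotic $2$-compact group of Dwyer
\& Wilkerson and machine calculations of $\mathrm{Ext}$ over~$\StA(2)$.

We will prove all of these statements in Theorems~\ref{thm:Joker0},
\ref{thm:Joker1} and~\ref{thm:NoJokers}. The main new point is that the
required space can be written down. For
$\K=\mathbb{R},\mathbb{C},\mathbb{H}$, take all pairs $(V,v)$ where
$V\subseteq\K^4$ is a $2$-plane and $v\in V$ has length at most~$1$,
and forget~$V$ when $|v|=1$. The Thom isomorphism shows that the
result realises $\Joker(n)_0$ for $n=1,2,3$ respectively, with bottom
cell in dimension~$2^n$. This one calculation replaces both the stable
and the unstable constructions, and it needs no homotopy groups of
spheres and no spectral sequence. To pass to $\Joker(n)_1$ we use
duality and Freudenthal's theorem, an idea taken
from~\cite[section~4]{BB}.

For $n\geq4$ we obstruct the same operation $\Sq^{2d}x_1=x_3$ as Baker
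does. In place of secondary operations we adapt the argument with
$\psi^2$ and $\psi^3$ of Adams \& Atiyah~\cite{AA} from two cells to
three, so the Hopf invariant~$1$ theorem is not assumed. The method
here is classical: compare Adams~\cite{Ad:J} for the use of Chern
character coefficients as stable invariants, and Hubbuck~\cite{Hu} for
Adams operations on larger torsion-free complexes.

\section*{Conventions \& notations}

Cohomology has $\F_2$ coefficients unless others are shown, $\StA$ is
the mod~$2$ Steenrod algebra, and $\Sq=\sum_{j\geq0}\Sq^j$. As
in~\cite{Ba}, $M[m]$ is $M$ with degrees raised by~$m$, $\mathrm{D}M$
is the linear dual of~$M$, and $DZ$ is the Spanier-Whitehead dual
of~$Z$. The $k$-skeleton of~$Z$ is $Z^{[k]}$, and base points are
omitted from lists of cells. We always put $d=2^{n-1}$.

Our constructions are integral; the $2$-local existence statements
of~\cite{Ba} follow by localising them.

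\section{The Joker modules and duality}\label{sec:Modules}

This section fixes notation for the algebra
of~\cite[sections~1 and~2]{Ba}. The diagram above shows every non-zero
action on $\Joker(n)$ of the generators
$\Sq^1,\Sq^2,\Sq^4,\ldots,\Sq^{2d}$ of~$\StA(n)$. As $\StA$ is
generated by the $\Sq^{2^r}$, an extension to an $\StA$-module is
determined by the element $\epsilon\in\F_2$ for which
$\Sq^{4d}x_0=\epsilon x_4$. On the extension $\Joker(n)_\epsilon$ the
total square fixes~$x_4$ and satisfies
\begin{equation}\label{eq:Joker}
\begin{aligned}
\Sq x_0 &= x_0+x_1+x_2+\epsilon x_4, &\qquad \Sq x_2 &= x_2+x_4, \\
\Sq x_1 &= x_1+x_3+x_4, & \Sq x_3 &= x_3+x_4.
\end{aligned}
\end{equation}
Indeed, for $n=1$ this follows from $\Sq^3=\Sq^1\Sq^2$, and doubling
does not alter formulae for~$\Sq$.

The Steenrod algebra acts on a dual module by the transpose of the
action of the antipode~$\chi$, and $\chi\Sq$ is inverse to~$\Sq$. For
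$\epsilon=0$ this inverse is
\[
x_0\mapsto x_0+x_1+x_2+x_3+x_4,\quad
x_1\mapsto x_1+x_3,\quad
x_2\mapsto x_2+x_4,\quad
x_3\mapsto x_3+x_4,\quad
x_4\mapsto x_4.
\]
Transposing, we see that the dual basis, listed in reverse order,
satisfies~\eqref{eq:Joker} with $\epsilon=1$. Hence
\begin{equation}\label{eq:Duality}
(\mathrm{D}\Joker(n)_0)[4d]\iso\Joker(n)_1.
\end{equation}

\section{Some recollections}\label{sec:Recollections}

\subsection*{Grassmannians}
For $n=1,2,3$ let $\K=\mathbb{R},\mathbb{C},\mathbb{H}$ respectively,
so that $\dim_{\mathbb{R}}\K=d$. The Grassmannian~$G$ of
$2$-dimensional $\K$-subspaces of~$\K^4$ is a finite CW complex of
dimension~$4d$. Its tautological bundle~$\gamma$ and the orthogonal
complement~$\gamma^\perp$ have real rank~$2d$, and their
Stiefel-Whitney classes are
\begin{align*}
w(\gamma) &= 1+a+b, \\
w(\gamma^\perp) &= (1+a+b)^{-1}
 = 1+a+(a^2+b)+a^3+(a^4+a^2b+b^2)+\cdots,
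\end{align*}
where $\deg a=d$ and $\deg b=2d$. The standard presentation of the
cohomology of a Grassmannian~\cite{Bo1,Bo2} says that $a$ and~$b$
generate $H^*(G)$, subject only to the vanishing of the terms of
degrees~$3d$ and~$4d$ in this series. Thus
\begin{equation}\label{eq:HG}
H^*(G)=\F_2[a,b]/(a^3,\,a^2b+b^2)=\F_2\{1,\,a,\,a^2,\,b,\,ab,\,a^2b\}.
\end{equation}
If $U$ is the Thom class of~$\gamma$, then
\begin{equation}\label{eq:Squares}
\Sq U=U(1+a+b),\qquad \Sq b=b(1+a+b),\qquad \Sq a=a+a^2.
\end{equation}
The first formula is Thom's definition of $w(\gamma)$, the second is
its restriction to the zero section, and the third holds because
$H^*(G)$ vanishes strictly between degrees~$d$ and~$2d$.

\subsection*{Desuspension}
We use Freudenthal's theorem in the following well-known form; compare
\cite[section~4]{BB}.

\begin{lem}\label{lem:Desuspend}
Let $r\geq2$. A finite CW spectrum whose cells have dimensions between
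$r$ and $2r$ inclusive is equivalent to the suspension spectrum of a
finite CW complex with cells of the same dimensions.
\end{lem}
\begin{proof}
Attach the cells one at a time. If the part already built is
$\Sigma^\infty Y$, with $Y$ an $(r-1)$-connected complex, then the next
attaching map lies in $\pi_k(\Sigma^\infty Y)$ for some $k\leq2r-1$.
In this range $\pi_k(Y)\to\pi_k(\Sigma^\infty Y)$ is onto by
Freudenthal's theorem~\cite[corollary~4.24]{Ha}.
\end{proof}

\subsection*{$K$-theory}
Let $Y$ be a finite complex with only even dimensional cells. We need
the following basic properties of complex $K$-theory,
see~\cite{AH,Ad:VF,AA}.
\begin{itemize}
\item
The Chern character identifies $\widetilde K(Y)$ with a subring of
$\widetilde H^*(Y;\Q)$. This has a $\Z$-basis with one element for each
cell, equal to the integral class dual to that cell plus terms of
higher degree.
\item
The identification is natural and takes Bott periodicity to double
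suspension. So, additively, it applies to finite spectra with even
cells and is unchanged by even suspensions.
\item
The Adams operation $\psi^k$ on $\widetilde K(Y)$ multiplies the
component in $H^{2q}(Y;\Q)$ by~$k^q$, and
$\psi^2\xi\equiv\xi^2\bmod 2\widetilde K(Y)$.
\end{itemize}

\section{Constructing Joker spaces and spectra}\label{sec:Constructing}

Let $n\leq3$. Write
\[
B=\{(V,v):V\in G,\ v\in V,\ |v|\leq1\}
\]
for the disc bundle of~$\gamma$, and $\partial B$ for its sphere
bundle. Let $D^{4d}$ and $S=S^{4d-1}$ be the unit disc and unit sphere
in~$\K^4$. Forgetting the plane gives a map of pairs
\[
p\colon(B,\partial B)\to(D^{4d},S);\qquad p(V,v)=v,
\]
and we use its restriction to $\partial B$ to glue $B$ to~$S$:
\[
X=S\cup_p B.
\]
Each $j$-dimensional cell of~$G$, including the vertex, contributes a
$(j+2d)$-cell to be attached to~$S$. So up to homotopy $X$ is a finite
CW complex whose cells have dimensions between $2d$ and~$6d$.

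\begin{thm}\label{thm:Joker0}
For $n=1,2,3$ there is an isomorphism of $\StA$-modules
\[
\widetilde H^*(X)\iso\Joker(n)_0[2^n].
\]
\end{thm}
\begin{proof}
Excision and the Thom isomorphism give
$H^*(X,S)\iso H^*(B,\partial B)=U\cdot H^*(G)$. We must find the
coboundary $\delta\colon H^{4d-1}(S)\to H^{4d}(X,S)$.

Since $p$ induces a map $(X,S)\to(D^{4d},S)$ which is the identity
on~$S$, the coboundary sends the generator to $p^*\iota$, where $\iota$
generates $H^{4d}(D^{4d},S)$. Now $p$ is the inclusion of~$\gamma$ in
$\gamma\oplus\gamma^\perp=G\times\K^4$ followed by the projection
to~$\K^4$. Under the projection $\iota$ pulls back to the Thom class of
$\gamma\oplus\gamma^\perp$, which is the product of the Thom classes of
the summands. The Thom class of~$\gamma^\perp$ restricts to
$w_{2d}(\gamma^\perp)$ on its zero section, so
\[
p^*\iota=U\,w_{2d}(\gamma^\perp)=U(a^2+b).
\]
By~\eqref{eq:HG} this is non-zero. The exact sequence of the pair
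therefore gives an isomorphism of $\StA$-modules
\[
\widetilde H^*(X)\iso U\cdot H^*(G)\big/\F_2\{U(a^2+b)\},
\]
and the right hand side has the basis
\[
x_0=U,\quad x_1=Ua,\quad x_2=Ub,\quad x_3=Uab,\quad x_4=Ua^2b,
\]
with $\deg x_i=2d+id$. From \eqref{eq:HG}, \eqref{eq:Squares} and the
Cartan formula we obtain
\begin{alignat*}{2}
\Sq x_0 &= U(1+a+b) &&= x_0+x_1+x_2, \\
\Sq x_1 &= U(1+a+b)(a+a^2) &&= x_1+x_3+x_4, \\
\Sq x_2 &= Ub(1+a+b)^2 &&= x_2+x_4, \\
\Sq x_3 &= Ub(1+a+b)^2(a+a^2) &&= x_3+x_4.
\end{alignat*}
This is~\eqref{eq:Joker} with $\epsilon=0$.
\end{proof}

The remaining existence results are formal consequences.

\begin{thm}\label{thm:Joker1}
For $n=1,2,3$ the $\StA$-modules $\Joker(n)_0$ and $\Joker(n)_1$ are
realised by finite CW spectra $J(n)_0$ and $J(n)_1$ with
$DJ(n)_0\simeq\Sigma^{-2^{n+1}}J(n)_1$. Furthermore, there is a finite
CW complex~$X'$ with
\[
\widetilde H^*(X')\iso\Joker(n)_1[2^{n+1}]
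\]
as $\StA$-modules.
\end{thm}
\begin{proof}
Put $J(n)_0=\Sigma^{-2d}\Sigma^\infty X$ and
$J(n)_1=\Sigma^{4d}DJ(n)_0$. These have the stated cohomology by
Theorem~\ref{thm:Joker0} and~\eqref{eq:Duality}. The cells of $J(n)_0$
have dimensions between $0$ and~$4d$, hence so do those of $J(n)_1$.
Applying Lemma~\ref{lem:Desuspend} to $\Sigma^{4d}J(n)_1$ with $r=4d$
gives~$X'$.
\end{proof}

The degree shifts for $X$ and $X'$ cannot be lowered, since their
bottom classes support $\Sq^{2^n}$ and $\Sq^{2^{n+1}}$ respectively.

\begin{rem}\label{rem:Unique}
For $n=1$, \cite[theorem~4.1]{Ba} is phrased in terms of two
equivalence classes of spectra. For completeness we check that there
are no others; this is not used elsewhere. Let $Z$ be a finite
$2$-local spectrum realising $\Joker(1)$, with a minimal cell
structure. Then $M=Z^{[1]}$ is the mod~$2$ Moore spectrum, for which
$\pi_1(M)=\Z/2\{\eta\}$, $\pi_2(M)=\Z/4\{\widetilde\eta\}$ and
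$\pi_3(M)=\Z/2\{\nu,\widetilde\eta\eta\}$. The $4$-cell has non-zero
cellular boundary, so the $3$-cell has zero boundary. Thus $Z^{[3]}$ is
the cofibre of a map $S^1\vee S^2\to M$, which the action of $\Sq^2$
forces to be $(\eta,\pm\widetilde\eta)$. This determines $Z^{[3]}$.
After scaling by a unit, the last attaching map projects to
$(\eta,2)\in\pi_3(S^2\vee S^3)$, so it is determined modulo the image
of $\pi_3(M)$ in $\pi_3(Z^{[3]})$. That image has order at most~$2$
because $\widetilde\eta$ has been killed. So there are at most two
homotopy types, and they are the localisations of $J(1)_0$
and~$J(1)_1$.
\end{rem}

\section{Non-realisability}\label{sec:NoJokers}

\begin{thm}\label{thm:NoJokers}
If $n\geq4$, the $\StA(n)$-module $\Joker(n)$ is not the cohomology of
any finite $2$-local CW spectrum.
\end{thm}

The obstruction lies in the three middle cells.

\begin{lem}\label{lem:ThreeCells}
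Let $m\geq4$ be even and let $W=S^0\cup e^{2m}\cup e^{4m}$ be a CW
spectrum. If\/ $\Sq^{2m}$ acts trivially on $H^*(W)$, then so
does\/~$\Sq^{4m}$.
\end{lem}
\begin{proof}
Let $h_i$ generate $H^{2mi}(W;\Z)$ for $i=0,1,2$. The $K$-theory of~$W$
has a basis
\[
\xi_0=h_0+sh_1+th_2,\qquad \xi_1=h_1+uh_2,\qquad \xi_2=h_2,
\]
where $s,t,u\in\Q$. We keep this notation for even suspensions of~$W$.

By Lemma~\ref{lem:Desuspend}, $\Sigma^{2m}W^{[2m]}$ comes from a space
$S^{2m}\cup e^{4m}$. Its reduced $K$-theory has the basis $h_0+sh_1$,
$h_1$, and
\[
\psi^2(h_0+sh_1)=2^m(h_0+sh_1)+2^m(2^m-1)s\,h_1.
\]
As $\Sq^{2m}$ vanishes, $(h_0+sh_1)^2=h_0^2$ is an even multiple
of~$h_1$. Hence $2^ms\in2\Z_{(2)}$. The same argument for $W/S^0$, with
basis $h_1+uh_2$, $h_2$, gives $2^mu\in2\Z_{(2)}$. Therefore
\begin{equation}\label{eq:su}
4^msu\in4\Z_{(2)}.
\end{equation}

Again by Lemma~\ref{lem:Desuspend}, $\Sigma^{4m}W$ comes from a space
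$S^{4m}\cup e^{6m}\cup e^{8m}$. In its $K$-theory,
\[
\psi^k\xi_0=k^{2m}h_0+k^{3m}sh_1+k^{4m}th_2
 =k^{2m}\xi_0+k^{2m}(k^m-1)s\,\xi_1+c_k\xi_2,
\]
where
\[
c_k=k^{2m}(k^m-1)\bigl((k^m+1)t-su\bigr)
\]
must be an integer. Suppose that $\Sq^{4m}$ acts non-trivially. Then
$\xi_0^2=h_0^2$ is an odd multiple of~$\xi_2$, so
\[
c_2=(2^m-1)\bigl((2^m+1)4^mt-4^msu\bigr)
\]
is odd. By~\eqref{eq:su}, $4^mt$ is a unit in $\Z_{(2)}$. Now consider
\[
4^mc_3=3^{2m}(3^m-1)\bigl((3^m+1)4^mt-4^msu\bigr).
\]
Since $m$ is even, $3^m+1\equiv2\bmod4$, so by~\eqref{eq:su} the last
factor is twice a unit in $\Z_{(2)}$. It follows that $4^m$ divides
$2(3^m-1)$. This is impossible, because $4^m>2\cdot3^m$ when $m\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NoJokers}]
Suppose that $Z$ is such a spectrum. Its mod~$2$ cohomology lies in
even degrees, so $H_*(Z;\Z_{(2)})$ is free and $Z$ has a minimal
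structure with one $2$-local cell in each of the dimensions
$0,d,2d,3d,4d$. Multiplying the successive attaching maps by odd
integers to clear denominators, we may replace $Z$ by an ordinary CW
spectrum with these five cells and the same mod~$2$ cohomology.

The cohomology of $W=\Sigma^{-d}(Z^{[3d]}/Z^{[0]})$ is, up to a shift,
the subquotient of $\Joker(n)$ with basis $x_1,x_2,x_3$. Here $\Sq^d$
acts trivially and $\Sq^{2d}x_1=x_3$. This contradicts
Lemma~\ref{lem:ThreeCells} with $m=d/2=2^{n-2}\geq4$.
\end{proof}

\section*{Concluding remarks}

The construction also determines the cup products in~$X$. Since
$U^2=Ub$, we have
\[
x_0^2=x_2,\qquad x_0x_1=x_3,\qquad x_1^2=x_0^3=x_4.
\]
In particular the cube of the bottom class is non-zero, whereas in
\cite[theorem~5.1]{Ba} it is killed. For $n=1$ the relation
$x_1^2=x_0^3$ also holds in the cohomology of
$\mathrm{G}_2/\mathrm{SO}(4)$, whose connection with the Joker is
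studied in~\cite{Ba:PD}. It would be interesting to know whether, for
$n=1$, the space $X$ is $2$-locally equivalent to the complement of a
point in that manifold.

\end{document}
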